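\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\L}{\mathbb{L}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\1}{\mathbf{1}}
\renewcommand{\d}{{\rm d}}
\newcommand{\e}{{\rm e}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\title{\bf\Large A necessary and sufficient growth condition for global solutions to stochastic reaction-diffusion equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
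\begin{document}
\maketitle

\begin{abstract}
We study the equation
\[
 \dot u=\tfrac12u''+b(u)+\sigma(u)\xi
\]
on $\R_+\times[0,1]$, where $\xi$ is space-time white noise and $u$ vanishes on the boundary. Dalang, Khoshnevisan, and Zhang showed that the solution is global when $b(z)=O(|z|\log|z|)$ and $\sigma(z)=o(|z|(\log|z|)^{1/4})$. We determine all pairs of growth rates $(h,s)$ that can replace these two, among those for which $h(z)/z$ and $s(z)$ are nondecreasing and $s(z)=O(z^{3/2})$. The condition is that Osgood's integral $\int^\infty\d z/h(z)$ still diverges after an explicit family of intervals, depending on both $h$ and $s$, has been deleted. The deletion matters. We construct a convex $b$ with divergent Osgood integral for which the equation with $\sigma(z)=|z|^{3/2}$ explodes, although neither term causes explosion by itself.
\end{abstract}

\section{Introduction}

The subject of this paper is the stochastic heat equation
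\begin{equation}\label{SHE}
 \dot u(t,x)=\tfrac12u''(t,x)+b(u(t,x))+\sigma(u(t,x))\xi(t,x)
 \qquad[t>0,\ 0<x<1],
\end{equation}
with $u(t,0)=u(t,1)=0$. Here $\xi$ is space-time white noise, and $b,\sigma:\R\to\R$ are locally Lipschitz. The initial function $u_0$ belongs to the space $\C_0$ of continuous functions on $[0,1]$ that vanish at both ends. Equation \eqref{SHE} has a unique continuous random field solution up to the \emph{explosion time} $\tau_\infty:=\lim_n\inf\{t:\|u(t)\|_{\L^\infty}\ge n\}$. The solution is called \emph{global} if $\tau_\infty=\infty$ a.s. Our point of departure is the following result.

\begin{theorem}[Dalang, Khoshnevisan, and Zhang \cite{DKZ}]\label{th:DKZ}
The solution is global if $u_0$ is H\"older continuous, $b(z)=O(|z|\log|z|)$, and $\sigma(z)=o(|z|(\log|z|)^{1/4})$ as $|z|\to\infty$.
\end{theorem}

Each coefficient has a known threshold of its own. For additive noise and increasing $b>0$, explosion is ruled out exactly when Osgood's condition $\int^\infty\d z/b(z)=\infty$ holds; see Bonder and Groisman \cite{BG} and Foondun and Nualart \cite{FN}. For $b\equiv0$ and $\sigma(z)=|z|^q$, Mueller \cite{M91,M00} showed that the solution is global if $q<3/2$ and can explode if $q>3/2$. Salins \cite{S25} proved non-explosion for $\sigma(z)=O(|z|^{3/2})$, on the circle.

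The closest earlier results on both coefficients together are also due to Salins. They assume that $|b(z)|\le h(|z|)$ for an increasing $h$ that satisfies Osgood's condition. In \cite{S22}, global existence is proved when $|\sigma(z)|\le|z|^{1-q}h(|z|)^q$ for some $q<1/4$. In \cite{S24} it is proved on the circle when $h$ is convex and, for some $q\in(\frac12,1)$,
\begin{equation}\label{salins}
 c|z|^q\le|\sigma(z)|\le C(1+|z|^{3/2})
 \quad\text{and}\quad h(z^2)=o(z^{2q+1}).
\end{equation}
Power drifts, which violate Osgood's condition, are studied in \cite{S24,SZ}.

One is led to guess that a convex Osgood bound on $b$ and the bound $\sigma(z)=O(|z|^{3/2})$ always give a global solution. We show that this is false, and we find the exact condition.

\begin{definition}
A \emph{gauge pair} $(h,s)$ consists of two functions on $\R_+$ such that:
\begin{itemize}
\item $h(z)=zg(z)$, where $g\ge1$ is nondecreasing and locally Lipschitz;
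\item $s\ge1$ is nondecreasing, and $s(z)=O(z^{3/2})$ as $z\to\infty$.
\end{itemize}
We say that $(b,\sigma)$ is \emph{of type $(h,s)$} if, for some constant $C$ and all large $|z|$,
\[
 b(z)\,{\rm sgn}(z)\le Ch(|z|)\quad\text{and}\quad|\sigma(z)|\le Cs(|z|).
\]
For $y\ge1$ we set
\[
 \Lambda(y):=\int_1^y\frac{z^2}{s(z)^2}\,\d z,\qquad
 m(y):=\Lambda(y)+\frac{y^3}{h(y)},\qquad
 \cE:=[1,\infty)\setminus\bigcup_{y\ge1}[m(y),y],
\]
where $[m(y),y]$ is empty if $m(y)>y$.
\end{definition}

Every convex superlinear function agrees with such an $h$ for large $z$. Our first two theorems say that \emph{all equations of type $(h,s)$ have global solutions if and only if}
\begin{equation}\label{crit}
 \int_{\cE}\frac{\d z}{h(z)}=\infty.
\end{equation}

\begin{theorem}\label{th:global}
Let $(h,s)$ be a gauge pair that satisfies \eqref{crit}. If $(b,\sigma)$ is of type $(h,s)$, then the solution to \eqref{SHE} is global for every $u_0\in\C_0$.
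\end{theorem}

\begin{theorem}\label{th:blow}
Let $(h,s)$ be a gauge pair for which \eqref{crit} fails, and let $b(z):=h(z_+)$. Then there are a nondecreasing, locally Lipschitz $\sigma$ with $0\le\sigma(z)\le s(|z|)$, and a nonnegative $u_0\in\C_0$, such that $\P\{\tau_\infty<\infty\}>0$.
\end{theorem}

For most gauge pairs, \eqref{crit} reduces to Osgood's condition.

\begin{corollary}\label{cor}
Let $(h,s)$ be a gauge pair such that $h(z)=O(z^{3-\varepsilon})$ or $s(z)=O(z^{3/2-\varepsilon})$ for some $\varepsilon>0$. Then \eqref{crit} is equivalent to $\int_1^\infty\d z/h(z)=\infty$. This equivalence fails for $s(z)=1+z^{3/2}$ and a suitable convex $h(z)=O(z^3)$.
\end{corollary}

In particular, Theorem \ref{th:DKZ} holds for every $\sigma(z)=O(|z|^{3/2})$ and every $u_0\in\C_0$. In comparison with \eqref{salins}, the lower bound on $\sigma$ is not needed. The growth restriction on $h$ can be relaxed to $O(z^{3-\varepsilon})$, and it can be dropped when $\sigma(z)=O(|z|^{3/2-\varepsilon})$.

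The coefficient $\sigma$ of Theorem \ref{th:blow} is tailored to $h$. Our last result shows that Osgood's condition is insufficient for the pure critical power as well.

\begin{theorem}\label{th:pure}
Let $\sigma(z)=|z|^{3/2}$. There are a convex nondecreasing $b:\R\to\R_+$ with $\int_1^\infty\d z/b(z)=\infty$, and a nonnegative $u_0\in\C_0$, such that $\P\{\tau_\infty<\infty\}>0$.
\end{theorem}

\begin{remark}
The set $\cE$ has the following informal meaning. Up to powers, the noise needs a total mass of $\Lambda(y)$ in order to raise a peak of height $y$. Such a peak needs a mass of $y^3/h(y)$ for the drift to outpace diffusion. A solution of mass $m(y)$ can therefore already grow at the rate $g(y)$, and the levels between $m(y)$ and $y$ cost it almost no time.
\end{remark}

\begin{remark}
By \cite{M00}, no power larger than $3/2$ is allowed for $s$. We do not treat gauges that exceed $z^{3/2}$ by less than a power. Nor do we characterize drift bounds for which $h(z)/z$ is not monotone; some of those are covered by \cite{S22}.
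\end{remark}

Several tools come from earlier work. Controlling the supremum through the total mass is Mueller's idea \cite{M91}. Using the quadratic variation of the mass to count doublings of the supremum is due to Salins \cite{S25}, as is Lemma \ref{lem:A1}. A bounded concave function of the mass is used to prove explosion in \cite{SZ}, after Khasminskii. Osgood nonlinearities with very long linear or flat pieces were used for deterministic equations with unbounded data by Laister, Robinson, and Sier\.z\k{e}ga \cite{LRS}. The main new ingredient here is the multiscale functional of Section \ref{sec:prelude}.

\medskip\noindent\textbf{Remarks on notation.}
\begin{enumerate}
\item We write $\L^p:=L^p[0,1]$, and $\int$ without limits is an integral over $[0,1]$. The relation $f_1\lesssim f_2$ means that $f_1\le Cf_2$ for a constant $C$.
\item $\cG_t$ and $G_t(x,y)$ are the Dirichlet heat semigroup and its kernel. The kernel is nonnegative and is bounded by the $N(0,t)$ density at $x-y$. We set $\psi(x):=\sin(\pi x)$ and $\rho:=\psi^2$.
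\item If $w$ solves an equation of the form \eqref{SHE}, then $Z_w$ is the stochastic integral in its mild formulation.
\item ``Comparison'' refers to \cite[Theorem 2.1]{DMP}: if two equations with Lipschitz coefficients have the same $\sigma$ and $\xi$, and their drifts and initial functions are ordered, then so are their solutions. By truncation and the strong Markov property, this applies to locally Lipschitz coefficients, from any stopping time until explosion. It also applies to two different noise coefficients, for as long as the smaller solution stays in the range where they agree.
\end{enumerate}

\section{Proof of Theorem \ref{th:global}}\label{sec:global}

We first put \eqref{crit} in a monotone form. For $z\ge1$ let
\[
 \Gamma(z):=\sup\{g(y):\ y\ge1,\text{ and }y\le z\text{ or }m(y)\le z\}.
\]
Since $\log y\lesssim\Lambda(y)\le y^3$, the function $\Gamma$ is finite. It is clearly nondecreasing.

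\begin{lemma}\label{lem:Gamma}
Condition \eqref{crit} holds if and only if $\int_1^\infty\d z/(z\Gamma(z))=\infty$.
\end{lemma}

\begin{proof}
If $z\in\cE$, then $m(y)\le z$ forces $y<z$, and so $\Gamma(z)=g(z)$. If $z\notin\cE$, then $m(y)\le z\le y$ for some $y$, and so $\Gamma(z)\ge g(y)\ge y^2/m(y)\ge z$. The two integrals therefore differ by at most $\int_1^\infty z^{-2}\,\d z$.
\end{proof}

Next we pass to a nonnegative process. Let $w$ solve \eqref{SHE} with zero drift and $w(0)=0$, and put
\[
 \vartheta:=1\wedge\inf\{t:\|w(t)\|_{\L^\infty}\ge1\}>0.
\]
Let $V$ solve \eqref{SHE} with drift $b_+$ and $V(0)=(u_0)_+$, and let $\tau$ be its explosion time. By comparison, $V\ge u$ and $V\ge w$. We shall prove that
\begin{equation}\label{goal}
 \tau>\vartheta\qquad\text{a.s.}
\end{equation}
Until then, we consider only times $t\le\vartheta$ with $t<\tau$, and implied constants may depend on $(b,\sigma,h,s,u_0)$.

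The process $v:=V-w\ge0$ solves $\dot v=\frac12v''+f+\phi\xi$, where $f:=b_+(V)$ and $\phi:=\sigma(V)-\sigma(w)$. Let $\bar v:=1+v$. Since $-1\le V\le\bar v$, there is a constant $K$ such that
\[
 0\le f\le Kh(\bar v)\quad\text{and}\quad|\phi|\le Ks(\bar v).
\]
Define
\[
 Y_t:=\int\bar v(0)+\int_0^t\!\!\int f+\int_0^t\!\!\int\phi\,\d\xi.
\]
If we test the equation against the concave function $1-(2x-1)^{2n}$ and let $n\to\infty$, we find that $\int\bar v(t)\le Y_t$. Let
\[
 S_R:=\inf\{t:Y_t\ge R\},\qquad T_\lambda:=\inf\{t:\|\bar v(t)\|_{\L^\infty}\ge\lambda\}.
\]

Call $R$ \emph{admissible} if it exceeds a large constant and $\Gamma(R^{12})\le R$. Fix such an $R$, define $H$ by $\Lambda(H)=R^8$, and set $T:=\vartheta\wedge S_R\wedge T_H$. Then $H\ge R^{8/3}$ and $\log H\lesssim R^8$. Moreover,
\begin{equation}\label{split}
 h(z)\le\Gamma(R^{12})z+2R^{-12}z^3\qquad\text{for }1\le z\le H.
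\end{equation}
Indeed, if $h(z)>2R^{-12}z^3$, then $m(z)\le R^{12}$ and so $g(z)\le\Gamma(R^{12})$. Since $0\le Y\le R$ on $[0,T]$ and $f\ge0$, It\^o's formula for $Y$ and $Y^2$ gives
\begin{equation}\label{budget}
 \E\int_0^T\!\!\int f\le R\quad\text{and}\quad\E\int_0^T\!\!\int\phi^2\le R^2.
\end{equation}

We set $f$ and $\phi$ equal to zero after time $T$, and write
\[
 D_r(t):=\int_r^t\cG_{t-t'}f(t')\,\d t',\qquad
 Z_r(t,x):=\int_r^t\!\!\int G_{t-t'}(x,y)\phi(t',y)\,\xi(\d t'\,\d y).
\]
For $\lambda\ge4\|\bar v(0)\|_{\L^\infty}$, let $\delta:=(2R/\lambda)^2$. If $r\le t\le T$ and $t-r\ge\delta$, then $\cG_{t-r}v(r)\le R/\sqrt{2\pi\delta}\le\lambda/4$. The bound $\lambda/4$ also holds if $r=0$. In either case,
\begin{equation}\label{dec}
 \bar v(t)\le\tfrac12\lambda+D_r(t)+|Z_r(t)|.
\end{equation}

\begin{lemma}\label{lem:L3}
Uniformly for admissible $R$, we have $\E\int_0^T\!\int\bar v^3\lesssim R^{11}$.
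\end{lemma}

\begin{proof}
Take $r=(t-\delta)_+$. By \eqref{budget}, Fubini's theorem, and the It\^o isometry,
\[
 \E\int_0^1\d t\int D_r(t)\le\delta R,\qquad
 \E\int_0^1\d t\int Z_r(t)^2\lesssim\delta^{1/2}R^2.
\]
Hence \eqref{dec} and Chebyshev's inequality yield
\[
 \E\int_0^T\!\!\int\1_{\{\bar v>\lambda\}}
 \lesssim\frac{\delta R}{\lambda}+\frac{\delta^{1/2}R^2}{\lambda^2}
 \lesssim\frac{R^3}{\lambda^3}.
\]
Integrate against $3\lambda^2\,\d\lambda$ up to $H$, and use $\log H\lesssim R^8$.
\end{proof}

\begin{lemma}\label{lem:cap}
Uniformly for admissible $R$, we have $p:=\P\{T=T_H\}\lesssim R^{-1}$.
\end{lemma}

\begin{proof}
Let $\lambda_i:=2^{-i}H$, and let $n$ be the largest index with $\lambda_n\ge R^2$. Fix $\lambda\in\{\lambda_0,\ldots,\lambda_n\}$. By \eqref{split}, $h(\lambda)\le3R^{-3}\lambda^3$, and so $2\delta Kh(\lambda)\le\lambda/4$.

On $\{T=T_H\}$ we have $t:=T_\lambda\le T$. Choose $r\in\{0,\delta,2\delta,\ldots\}$ such that $0\le t-r\le2\delta$, and either $r=0$ or $t-r\ge\delta$. Then $D_r(t)\le\lambda/4$, and \eqref{dec} shows that $\|Z_r(t)\|_{\L^\infty}\ge\lambda/4$. Now apply Lemma \ref{lem:A1} to the integrand $\phi\1_{[0,T_\lambda]}$ on each of the intervals $[r,r+2\delta]$, and sum over $r$. This gives
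\begin{equation}\label{p}
 p\lesssim R\lambda^{-9}\,\E\int_0^T\!\!\int\phi^8\1_{\{\bar v\le\lambda\}}.
\end{equation}

We use \eqref{p} in two ways. First, $\phi^6\lesssim\bar v^9$ and $\sum_i(\bar v/\lambda_i)^9\1_{\{\bar v\le\lambda_i\}}\le2$. Summing over $i$ and using \eqref{budget}, we get $np\lesssim R^3$. Second, $\phi^6\lesssim s(\lambda)^6$ on $\{\bar v\le\lambda\}$. Hence $\nu^3p\lesssim R^3$, where $\nu:=\max_{1\le i\le n}\lambda_i^3/s(\lambda_i)^2$. Finally, because $s$ is nondecreasing,
\[
 3n\nu\ge\Lambda(H)-\Lambda(\lambda_n)\ge R^8-8R^6.
\]
Thus $\max(n,\nu)\gtrsim R^4$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:cross}
Let $\Delta(R):=\log R/(4K\Gamma(R^{12}))$. Uniformly for admissible $R$,
\[
 \P\{T=S_R\le S_{\sqrt R}+\Delta(R)\}\lesssim R^{-1/4}.
\]
\end{lemma}

\begin{proof}
Let $\beta:=K\Gamma(R^{12})$, $S:=S_{\sqrt R}\wedge T$, and $T':=T\wedge(S+\Delta(R))$. By \eqref{split}, we have $\int f\le\beta Y+2KR^{-12}\int\bar v^3$ on $[0,T]$. It\^o's formula and Lemma \ref{lem:L3} give
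\[
 \E\big[\e^{-\beta(T'-S)}Y_{T'}\big]\le\sqrt R+2KR^{-12}\,\E\int_0^T\!\!\int\bar v^3\lesssim\sqrt R.
\]
On the event in question, the variable on the left is at least $R^{3/4}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:global}]
Let $R_k:=2^{2^k}$. By Lemma \ref{lem:Gamma} and the monotonicity of $\Gamma$,
\[
 \sum_{k\ge0}\frac{\log R_k}{\Gamma(R_k^{12})}\ge\frac1{12}\int_{R_0^{12}}^\infty\frac{\d z}{z\Gamma(z)}=\infty.
\]
The inadmissible $R_k$ contribute a finite amount, since $\sum_kR_k^{-1}\log R_k<\infty$. So the sum of $\Delta(R_k)$ over admissible $R_k$ is infinite.

On $\{\tau\le\vartheta\}$ we have $T=S_R\wedge T_H<\tau$ for every admissible $R$. Lemmas \ref{lem:cap} and \ref{lem:cross} and the Borel--Cantelli lemma show that, a.s.\ on this event,
\[
 S_{R_{k-1}}+\Delta(R_k)<S_{R_k}<\tau\le1
\]
for all large admissible $R_k$. This is impossible, because the intervals $(S_{R_{k-1}},S_{R_k})$ are disjoint. Hence \eqref{goal} holds.

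The same argument applies to $-u$, with the same $\vartheta$. Therefore $\tau_\infty>\vartheta$ a.s., for every $u_0\in\C_0$. We restart at time $\vartheta$ and repeat. The successive values of $\vartheta$ depend only on the shifted noise, so they are i.i.d.\ and positive. Their sum is infinite a.s.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Under either growth condition there is $\eta\in(0,1)$ such that $m(y)\ge y^\eta$ for large $y$. Then $g(z)\le\Gamma(z)\le g(z^{1/\eta})$ for large $z$. The equivalence follows from Lemma \ref{lem:Gamma} and a change of variables.

For the last assertion, let $y_1:=2$, $y_{k+1}:=\exp(y_k^2)$, and
\[
 h(z):=z+\sum_{k\ge1}y_k^2\,(z-\tfrac12y_k)_+=O(z^3).
\]
On $[y_k,y_{k+1}/2]$ we have $\frac12y_k^2\le g\le3y_k^2$. So each of these intervals contributes at least $\frac13-o(1)$ to Osgood's integral. On the other hand, $m(y_{k+1})\le y_k^2+2$ when $s(z)=1+z^{3/2}$. Thus $\cE\cap[y_k,y_{k+1}]\subset[y_k,y_k^2+2]$, and this set contributes $O(y_k^{-2}\log y_k)$ to \eqref{crit}.
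\end{proof}

\section{Prelude to the proofs of Theorems \ref{th:blow} and \ref{th:pure}}\label{sec:prelude}

In this section all constants are universal.

\subsection{A bound on the time needed to skip an interval}

The following proposition says that a steady source of mass, together with strong noise at the heights between $2A$ and $H$, quickly carries the solution beyond height $H$.

\begin{proposition}\label{pr:main}
There is a constant $C_*$ with the following property. Suppose that
\[
 A,L\ge C_*,\qquad H\ge2A,\qquad1\le\mu\le A^{1/2},\qquad\mu\log H\le A,
\]
and set $\gamma:=H^2A^{-1/4}$. Let $S\le T$ be bounded stopping times, and let $v\ge0$ solve \eqref{SHE} on $[S,T]$. Assume that at all times in $[S,T)$:
\begin{enumerate}
\item[(i)] $b(v)\ge0$, and $b(v)\ge\gamma v$ wherever $v>H$;
\item[(ii)] $\sigma(v)^2\le H^3$, and $\sigma(v)^2\ge v^3/\mu$ wherever $2A\le v\le H$;
\item[(iii)] $\int\rho\,b(v)\ge LA$ and $\int\rho v\le H^{10}$.
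\end{enumerate}
Then $\E(T-S)\le C_*(L^{-1}+A^{-1/2})$.
\end{proposition}

Define
\[
 M:=\int\rho v,\qquad Q:=\int\rho^2\sigma(v)^2,\qquad B:=\int\rho v\1_{\{v>H\}}.
\]
The mass $M$ has quadratic variation $Q\,\d t$, which may be much larger than its drift. We shall add to $M$ a term that converts part of $Q$ into drift.

Let $\kappa(r):=(1+r^2)^{-2}$ and $J:=\lceil\log_2H\rceil$. For $0\le j\le J$ and $x\in2^{-j}\mathbb Z\cap[0,1]$, put
\[
 k_{j,x}(y):=\rho(y)\,\kappa(2^j(y-x)).
\]
Let $M_{j,x}$, $Q_{j,x}$, and $B_{j,x}$ be defined like $M$, $Q$, and $B$, with $k_{j,x}$ in place of $\rho$. We record that
\begin{equation}\label{k}
 \sum_xk_{j,x}\le3\rho,\qquad\int k_{j,x}\le\tfrac\pi2\,2^{-j},\qquad
 \int k_{j,x}^{1/2}\le\pi2^{-j},\qquad k_{j,x}''\ge-32\cdot4^jk_{j,x}.
\end{equation}
The last bound follows from $|\kappa'|\le2\kappa$, $\kappa''\ge-4\kappa$, $\rho''=2(\psi')^2-2\pi^2\rho$, and $8\cdot2^j|\psi\psi'|\le2(\psi')^2+8\cdot4^j\rho$.

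Let $\chi(r):=\int_1^{r\vee1}(1-1/q)^2\,\d q$. This is a convex $C^2$ function that vanishes on $[0,1]$ and satisfies $0\le\chi'\le1$ and $r^2\chi''(r)\ge2\chi'(r)$. With $K:=10^4$, set
\[
 a_j:=K(\mu+2^{-j}A),\qquad r_{j,x}:=\frac{M_{j,x}}{a_j},\qquad
 X:=\sum_{j,x}a_j^2\,\chi(r_{j,x}).
\]
Since $\mu\log H\le A$, we have $\sum_ja_j\le5KA$. Hence $0\le X\le15KAM$.

\begin{lemma}\label{lem:X}
There are constants $c,C>0$ such that, on $[S,T)$, the drift of the semimartingale $X$ is at least
\[
 cQ\1_{\{M\ge16KA\}}-C\mu H^2B.
\]
\end{lemma}

\begin{proof}
By It\^o's formula, \eqref{k}, and $b(v)\ge0$, the drift of $a_j^2\chi(r_{j,x})$ is at least
\[
 \tfrac12\chi''(r_{j,x})Q_{j,x}-\ell_{j,x},\qquad\text{where }
 \ell_{j,x}:=16\cdot4^ja_j\chi'(r_{j,x})M_{j,x}.
\]
Both terms vanish unless $r_{j,x}>1$, so suppose that $r_{j,x}>1$. We split $M_{j,x}$ according to whether $v<2A$, $2A\le v\le H$, or $v>H$. H\"older's inequality, \eqref{k}, and (ii) give
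\begin{equation}\label{holder}
 M_{j,x}\le\pi2^{-j}A+\big(\pi^2\mu4^{-j}Q_{j,x}\big)^{1/3}+B_{j,x}.
\end{equation}
The first term on the right is at most $M_{j,x}/3$, so one of the other two is at least $M_{j,x}/3$. If it is the last one, then $\ell_{j,x}\le48\cdot4^ja_jB_{j,x}$. If it is the middle one, then
\[
 \tfrac14\chi''(r_{j,x})Q_{j,x}
 \ge\frac{\chi'(r_{j,x})}{2r_{j,x}^2}\cdot\frac{4^jM_{j,x}^3}{27\pi^2\mu}
 =\frac{a_j}{864\pi^2\mu}\,\ell_{j,x}\ge\ell_{j,x}.
\]
Now $\sum_xB_{j,x}\le3B$ and $\sum_j4^ja_j\lesssim\mu H^2$. So the drift of $X$ is at least
\begin{equation}\label{X1}
 \tfrac14\sum_{j,x}\chi''(r_{j,x})Q_{j,x}-C\mu H^2B.
\end{equation}

Suppose now that $M\ge16KA$, and fix $y\in[0,1]$. Let $x_j$ be a point of $2^{-j}\mathbb Z\cap[0,1]$ nearest to $y$, and write $r_j:=r_{j,x_j}$. Since $M_{0,x_0}\ge M/4$ and $a_0\le2KA$, we have $r_0\ge2$. Since $|x_j-x_{j+1}|\le2^{-j}$, we have $k_{j,x_j}\le81k_{j+1,x_{j+1}}$, and therefore $r_j\le81r_{j+1}$.

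If $r_J<2$, it follows that $2\le r_j\le162$ for some $j$. Because $k_{j,x_j}(y)\ge\rho(y)/2$, this gives
\[
 \sum_{j,x}\chi''(r_{j,x})k_{j,x}(y)^2\gtrsim\rho(y)^2.
\]
If $r_J\ge2$, then $B_{J,x_J}\ge2a_J-\frac\pi22^{-J}H\ge1$. The set of $y$ for which this happens has measure at most $2^{-J}\sum_xB_{J,x}\le3B/H$. By (ii), it contributes at most $3H^2B$ to $Q$.

Thus the sum in \eqref{X1} is at least a constant multiple of $Q-3H^2B$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:main}]
Let $Y:=M+X/(15KA)$. Then $M\le Y\le2M$. By the first bound in \eqref{k}, we also have $\d\langle Y\rangle\le4Q\,\d t$. The drift of $M$ is at least $\int\rho\,b(v)-\pi^2M$, and $\int\rho\,b(v)\ge\max(LA,\gamma B)$. Since $\mu H^2/A\le A^{-1/4}\gamma$, Lemma \ref{lem:X} shows that, for large $A$, the drift of $Y$ is at least
\begin{equation}\label{Y}
 \tfrac12LA+\tfrac14\gamma B+\frac{c_0}{A}\,Q\1_{\{M\ge16KA\}}-\pi^2M,
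\end{equation}
where $c_0>0$ is a constant.

Let $Y_*:=\max(32K,5/c_0)A$. Define $\Phi$ by $\Phi(0)=0$ and $\Phi'(y)=1\wedge(Y_*/y)^{11/10}$. Then $0\le\Phi\lesssim A$. Because $\Phi'$ is Lipschitz, It\^o's formula applies to $\Phi(Y)$.

When $Y\le Y_*$, the drift of $\Phi(Y)$ is at least $\frac12LA-\pi^2Y_*$. This is at least $\frac14LA$ for large $L$.

When $Y>Y_*$, we have $M\ge16KA$, and the second-order term is at least $-\Phi'(Y)c_0Q/(2A)$. As in \eqref{holder}, $M\le A+(\mu Q)^{1/3}+B$. So $B\ge M/3$ or $Q\ge M^3/(27\mu)$, and hence
\[
 \tfrac14\gamma B+\frac{c_0}{2A}\,Q\gtrsim M\min(\gamma,M^2A^{-3/2}).
\]
The minimum is at least $A^{1/2}$, so it absorbs the last term of \eqref{Y} when $A$ is large. Also, $\Phi'(Y)\ge(A/M)^{11/10}$ and $A\le M\le H^{10}$. The drift of $\Phi(Y)$ is therefore at least a constant multiple of
\[
 A\min\Big(\gamma(A/M)^{1/10},\ (M/A)^{19/10}A^{1/2}\Big)\ge A\min(\gamma/H,A^{1/2})=A^{3/2}.
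\]

The martingale part of $\Phi(Y)$ has bounded quadratic variation, by (ii). Taking expectations, we obtain $A\min(L,A^{1/2})\,\E(T-S)\lesssim\sup\Phi\lesssim A$.
\end{proof}

\subsection{Growth under a small perturbation}

The source in (iii) will come from a deterministic lemma.

\begin{lemma}\label{lem:sub}
Let $\tilde g\ge1$ be continuous and nondecreasing, and let $256\le a_0\le a_1$. Let $\beta:\R\to\R_+$ be locally Lipschitz, with $\beta(z)\ge z\tilde g(z)$ on $[0,a_1]$. Let $T\le\frac1{50}$, and let $Z$ be continuous on $[0,T]\times[0,1]$ with $|Z|\le\sqrt{a_0}$. Suppose that $F$ is a continuous mild solution of $\dot F=\frac12F''+\beta(F+Z)$ on $[0,T]$, with zero boundary values and $F(0)\ge a_0(\psi-\frac14)$. Then
\[
 F+Z\ge\tfrac14a_1\quad\text{on }[t_1,T]\times[\tfrac13,\tfrac23],\qquad
 \text{where }t_1:=\int_{a_0}^{a_1}\frac{\d a}{a\tilde g(\sqrt a)}.
\]
\end{lemma}

\begin{proof}
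Let $a(t)$ solve $\dot a=a\tilde g(\sqrt a)$ on $[0,t_1]$ with $a(0)=a_0$, and let $a(t):=a_1$ afterward. Put
\[
 F_*:=a(t)\big(\e^{-\pi^2t/2}\psi(x)-\tfrac12\big)+4\sqrt{a(t)}.
\]
Since $\sqrt a\ge16$, we have $F_*\le F$ on the parabolic boundary, and $z:=F_*+Z\le a_1$. For $t<t_1$,
\[
 \dot F_*-\tfrac12F_*''=\tilde g(\sqrt a)(F_*-2\sqrt a)\le\tilde g(\sqrt a)(z-\sqrt a)\le\beta(z).
\]
For $t>t_1$ the left side is zero. The maximum principle gives $F\ge F_*$. It remains to note that $\e^{-\pi^2t/2}\psi(x)\ge\frac34$ when $t\le\frac1{50}$ and $\frac13\le x\le\frac23$.
\end{proof}

\section{Proof of Theorem \ref{th:blow}}

Suppose first that $\int_1^\infty\d z/h(z)<\infty$. Take $\sigma\equiv0$ and $u_0=a_0(\psi-\frac14)_+$ with $a_0$ large. Lemma \ref{lem:sub}, with $Z=0$, $\tilde g=g$, and $a_1\to\infty$, shows that $\tau_\infty\le\frac1{50}$.

From now on we assume that $\int_1^\infty\d z/h(z)=\infty$. Since \eqref{crit} fails, Lemma \ref{lem:Gamma} gives
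\begin{equation}\label{conv}
 \int_1^\infty\frac{\d z}{z\Gamma(z^{1/4})}<\infty.
\end{equation}
All coefficients below vanish at zero, so all solutions are nonnegative.

\medskip\emph{Step 1.} We choose the intervals to be skipped, and define $\sigma$. Let
\[
 \cS:=\{z\ge1:\ m(y)\le z^{1/4}\text{ for some }y>z^2\}.
\]
If $z\notin\cS$, then $\Gamma(z^{1/4})\le g(z^2)$. So $\cS$ is unbounded, since otherwise \eqref{conv} would make Osgood's integral converge.

Take $A_1\in\cS$ large. Given $A_k\in\cS$, choose $H_k>A_k^2$ with $m(H_k)\le A_k^{1/4}$. Then choose $A_{k+1}$ in $\cS\cap[H_k^{20},\infty)$, smaller than twice the infimum of that set. We have
\begin{equation}\label{par}
 g(H_k)\ge\gamma_k:=H_k^2A_k^{-1/4}\ge H_k,\qquad
 \Lambda(H_k)\le A_k^{1/4},\qquad\log H_k\le A_k^{1/2}.
\end{equation}
The last bound uses $\log y\lesssim\Lambda(y)$.

For $k\ge2$ let $I_k:=\int_{H_{k-1}}^{A_k}\d z/h(z)$. We split this integral at $H_{k-1}^{40}$ and substitute $z^2$ for $z$ in the upper part. No point of $[H_{k-1}^{20},\sqrt{A_k}]$ lies in $\cS$, and so
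\[
 I_k\le\frac{40\log H_{k-1}}{H_{k-1}}+2\int_{H_{k-1}^{20}}^{A_k}\frac{\d z}{z\Gamma(z^{1/4})}.
\]
By \eqref{conv}, the numbers $d_k:=2I_k+3/\log H_{k-1}$ are summable.

Define a continuous nondecreasing function $\sigma$ as follows. It vanishes on $(-\infty,A_1]$. For each $k$, it is affine on $[A_k,2A_k]$, equal to $A_k^{-1/4}z^{3/2}$ on $[2A_k,H_k]$, and constant on $[H_k,A_{k+1}]$. For $A_k\le z\le H_k$,
\[
 \frac{z^3}{4s(z)^2}\le\int_{z/2}^z\frac{r^2}{s(r)^2}\,\d r\le A_k^{1/4}
 \quad\text{and}\quad\sigma(z)^2\le8A_k^{-1/2}z^3.
\]
Thus $\sigma\le s$ on these intervals if $A_1$ is large. Since $s$ is nondecreasing, $\sigma\le s$ on all of $\R_+$.

Let $\varphi_k:=H_k^9(\psi-\frac14)_+$. In Steps 2 and 3 we prove the following for all large $k$.

\medskip\noindent\textbf{Claim.} \emph{If $u_0\ge\varphi_{k-1}$, then, outside an event of probability $O(H_{k-1}^{-1/2})$, either $\tau_\infty\le d_k$ or $u(t)\ge\varphi_k$ for some $t\le d_k$. The implied constant is universal.}

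\medskip
We abbreviate $(H_{k-1},A_k,H_k,\gamma_k)$ to $(N,A,H,\gamma)$, and we assume that $d_k\le\frac1{50}$. Set $\tilde g:=g\wedge\gamma$ and $\tilde h(z):=z_+\tilde g(z_+)$.

\medskip\emph{Step 2.} We show that the mass of an auxiliary solution soon reaches $H^{10}$. Let $v$ start from $\varphi_{k-1}$ and have noise coefficient $\sigma(z\wedge H)\le H^{3/2}$. Its drift is $\tilde h$ until the first time $\theta$ at which $\int\rho v=H^{10}$, and is zero afterward.

Let $w$ also start from $\varphi_{k-1}$, with noise coefficient $\sigma(z\wedge A)\le N^{3/2}$. Its drift is a Lipschitz function $\beta$ such that $0\le\beta\le\tilde h$, $\beta=\tilde h$ on $[0,A/4]$, and $\beta=0$ on $[A/2,\infty)$. Let $\zeta:=\inf\{t:\|Z_w(t)\|_{\L^\infty}\ge N^2\}$. Lemma \ref{lem:A1} gives $\P\{\zeta\le1\}\lesssim N^{-4}$.

Up to time $\zeta$, the maximum principle yields $w-Z_w\le\frac12A+N^2$, so that $w\le A$. By comparison, $w\le v$ on $[0,\zeta\wedge\theta]$. Now apply Lemma \ref{lem:sub} to $F=w-Z_w$, with $a_0=N^9$ and $a_1=A/4$. We find that $v\ge A/16$ on $[\frac13,\frac23]$ at all times between $t_1$ and $\zeta\wedge\theta\wedge\frac1{50}$, where
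\[
 t_1\le2I_k+\gamma^{-1}\log A\le2I_k+1/\log N.
\]
By \eqref{par}, $\tilde g(A/16)\ge N$. Hence $\int\rho\,\tilde h(v)\ge NA/64$ at those times.

We can therefore apply Proposition \ref{pr:main} to $v$, with
\[
 \mu=A^{1/2},\qquad L=N/64,\qquad T=\theta\wedge\zeta\wedge(t_1+N^{-1/2}),\qquad S=T\wedge t_1.
\]
It gives $\E(T-S)\lesssim N^{-1}$. By Markov's inequality and Lemma \ref{lem:A1}, outside an event of probability $O(N^{-1/2})$,
\begin{equation}\label{good}
 \theta\le t_1+N^{-1/2}\quad\text{and}\quad\sup_{t\le1}\|Z_v(t)\|_{\L^\infty}\le H^2.
\end{equation}

\emph{Step 3.} We turn the mass bound into a pointwise bound. Assume \eqref{good}, and let $U$ be the maximum of $v$ on $[0,\theta]\times[0,1]$. Since $\tilde h(v)\le\gamma v$, the mild formulation gives
\[
 U\le N^9+H^2+\gamma\sup_{t\le\theta}\|v(t)\|_{\L^1}.
\]
For $\eta:=1/(4\gamma)$ we have $\rho\ge4\eta^2$ on $[\eta,1-\eta]$. Thus $\|v(t)\|_{\L^1}\le2\eta U+H^{10}/(4\eta^2)$ for $t\le\theta$. It follows that $U\le4H^2+8\gamma^3H^{10}\le H^{17}$.

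After time $\theta$, the function $v-Z_v$ solves the heat equation. So $v$ differs from $\cG_{t-\theta}v(\theta)$ by at most $2H^2$ on $[\theta,1]$. In particular, $v\le H^{18}\le A_{k+1}$ on $[0,1]$. In this range the noise coefficients of $v$ and $u$ agree, so $v\le u$ on $[0,1\wedge\tau_\infty)$ by comparison.

Let $t:=\theta+1/\log H$, and note that $t\le d_k$. Lemma \ref{lem:A2} gives
\[
 v(t)\ge H^{-1}\psi\int\rho\,v(\theta)-2H^2=H^9\psi-2H^2.
\]
Since also $v\ge0$, we conclude that $v(t)\ge\varphi_k$. This proves the Claim.

\medskip\emph{Step 4.} Take $u_0=\varphi_{k_0-1}$ with $k_0$ large, and apply the Claim repeatedly by means of the strong Markov property. The probability that some stage fails is $O(\sum_{k\ge k_0}H_{k-1}^{-1/2})$, which is less than one. If no stage fails, then either $u$ explodes during one of the stages, or it exceeds every $\varphi_k$ by the time $\sum_{k\ge k_0}d_k$. In both cases $\tau_\infty<\infty$.\qed

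\section{Proof of Theorem \ref{th:pure}}

Fix a nonnegative $u_0\in\C_0$ whose maximum $H_1$ is large. We shall choose numbers $A_k\ge H_k^2$ one after another, and set
\[
 H_{k+1}:=\e^{A_k},\qquad b_k(z):=z_++\sum_{i<k}A_i\big(z-\tfrac1{100}H_i\big)_+,\qquad b:=\lim_kb_k.
\]
Then $b$ is convex and nondecreasing, and $b(z)\le2A_kz$ on $[H_k,H_{k+1}/100]$. Each of these intervals contributes at least $\frac14$ to Osgood's integral, which therefore diverges.

Let $u_k\ge0$ solve \eqref{SHE} with drift $b_k$ and $\sigma(z)=|z|^{3/2}$. It is global by Theorem \ref{th:global} and Corollary \ref{cor}. By comparison, $u_k\le u_{k+1}$, and $u_k\le u$ until $u$ explodes. Let $\tau_k:=\inf\{t:\|u_k(t)\|_{\L^\infty}\ge H_k\}$, so that $\tau_1=0$. It suffices to choose $A_k$ in such a way that
\begin{equation}\label{step}
 \P\{\tau_k<\infty,\ \tau_{k+1}>\tau_k+2H_k^{-1/2}\}\lesssim H_k^{-1/2},
\end{equation}
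with a universal constant. Indeed, the sequence $(\tau_k)$ is then bounded with positive probability, provided that $H_1$ is large. Write $N:=H_k$ and $A:=A_k$.

\medskip\emph{Step 1.} On $\{\tau_k<\infty\}$, the function $u_k(\tau_k)\in\C_0$ has maximum $N$. So there is a nonrandom $\delta\in(0,\frac13)$ with the following property. Outside an event of probability $N^{-1/2}$, if $\tau_k<\infty$, then $u_k(\tau_k)\ge N/2$ on some interval of length $\delta$ inside $[\delta,1-\delta]$. The same is then true of $u_{k+1}(\tau_k)$.

The number $\delta$ does not depend on $A$, and we shall take $A$ large in terms of $(N,\delta)$. We condition on the past at time $\tau_k$ and restart the clock there.

\medskip\emph{Step 2.} We show that this peak spreads. Suppose that $u_{k+1}(0)\ge N/2$ on an interval $I\subset[\delta,1-\delta]$ of length at least $\delta$. Let $w$ start from $u_{k+1}(0)\wedge\frac N2$, with drift $A(z-\frac N{100})_+$ and noise coefficient $(|z|\wedge4N)^{3/2}$.

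By Lemma \ref{lem:A1}, $|Z_w|\le N/100$ on $[0,2/A]$, outside an event of probability $O(N^4A^{-3/2})$. When this bound holds, $F:=w-Z_w$ satisfies
\[
 A\big(F-\tfrac N{50}\big)\le\dot F-\tfrac12F''\le AF_+.
\]
The upper bound gives $w\le4N$ on $[0,2/A]$, so that $w\le u_{k+1}$ by comparison. The lower bound then gives
\[
 u_{k+1}(t)\ge N\e^{At}\big(\tfrac12\cG_t\1_I-\tfrac1{50}\big)\qquad[0\le t\le2/A].
\]

Let $I'$ be the set of points of $[\delta,1-\delta]$ within distance $A^{-1/2}$ of $I$. If $A\delta^2$ is large, then $\cG_t\1_I\ge\frac25$ on $I$ for $t\le2/A$. Likewise $\cG_{2/A}\1_I\ge\frac15$ on $I'$, because a $N(0,2)$ variable exceeds $1$ with probability greater than $0.23$. Consequently,
\[
 u_{k+1}\ge N/6\ \text{ on }[0,2/A]\times I,\qquad u_{k+1}(2/A)\ge N/2\ \text{ on }I'.
\]

Repeat this argument $\lceil AN^{-1/2}\rceil$ times. The total probability of failure is $O(N^4A^{-1/2})$, which is at most $N^{-1/2}$ for large $A$. After $\lceil\sqrt A\rceil$ repetitions the interval has grown to $[\delta,1-\delta]$, and for large $A$ this takes less time than $N^{-1/2}$. Thus, outside an event of probability $N^{-1/2}$, we have $u_{k+1}\ge N/6$ on $[N^{-1/2},2N^{-1/2}]\times[\frac13,\frac23]$, and therefore
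\begin{equation}\label{source}
 \int\rho\,b_{k+1}(u_{k+1}(t))\ge\frac{NA}{30}\qquad[N^{-1/2}\le t\le2N^{-1/2}].
\end{equation}

\emph{Step 3.} Let $S:=N^{-1/2}$. Let $T$ be the first time $t\ge S$ at which $\|u_{k+1}(t)\|_{\L^\infty}\ge\e^A$, or the inequality in \eqref{source} fails, or $t=2S$. Proposition \ref{pr:main} applies to $u_{k+1}$ with $\mu=1$, $H=\e^A$, and $L=N/30$; the second half of (i) is vacuous. It gives $\E(T-S)\lesssim N^{-1}$, and hence $\P\{T=2S\}\lesssim N^{-1/2}$.

If $T<2S$ and \eqref{source} holds, then $u_{k+1}$ has reached the level $H_{k+1}$ by time $2N^{-1/2}$. This proves \eqref{step}, and with it the theorem.\qed

\appendix
\section{Two estimates for the Green's function}

The first estimate is the case $p=8$ of \cite[Theorem 1.2]{S25}. It is stated there for the circle, so we recall the proof.

\begin{lemma}\label{lem:A1}
Let $\phi$ be bounded and predictable, and let $Z(t,x):=\int_0^t\!\int G_{t-r}(x,y)\phi(r,y)\,\xi(\d r\,\d y)$. Uniformly for nonrandom $T>0$,
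\[
 \E\sup_{t\le T}\|Z(t)\|_{\L^\infty}^8\lesssim T^{1/2}\,\E\int_0^T\!\!\int\phi^8.
\]
\end{lemma}

\begin{proof}
Let $\alpha:=7/32$, and define $U$ like $Z$, with the kernel $(t-r)^{-\alpha}G_{t-r}$. The factorization formula states that
\[
 Z(t)=\frac{\sin(\pi\alpha)}{\pi}\int_0^t(t-r)^{\alpha-1}\cG_{t-r}U(r)\,\d r.
\]
Since $\int G_r(x,y)^{8/7}\,\d y\lesssim r^{-1/14}$, H\"older's inequality gives $\sup|Z|^8\lesssim T^{1/4}\int_0^T\!\int U^8$. The Burkholder--Davis--Gundy inequality, the Gaussian bound on $G$, and Young's convolution inequality give
\[
 \E\int_0^T\!\!\int U^8\lesssim\Big(\int_0^Tr^{-2\alpha-1/2}\,\d r\Big)^4\,\E\int_0^T\!\!\int\phi^8
 \lesssim T^{1/4}\,\E\int_0^T\!\!\int\phi^8.\qedhere
\]
\end{proof}

The second estimate is a standard lower bound, with an explicit constant.

\begin{lemma}\label{lem:A2}
For $0<t\le\frac14$ and $x,y\in[0,1]$, we have $G_t(x,y)\ge\e^{-1/t}\psi(x)\psi(y)$.
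\end{lemma}

\begin{proof}
Let $q:=\e^{-\pi^2t/2}$. By the sine expansion of $G$ and Jacobi's triple product,
\[
 G_t(x,y)=\Theta(\cos\pi(x-y))-\Theta(\cos\pi(x+y)),
\]
where $\Theta(c):=\frac12\prod_{n\ge1}(1-q^{2n})(1+2cq^{2n-1}+q^{4n-2})$. On $[-1,1]$, each factor $1+2cq^{2n-1}+q^{4n-2}$ increases with $c$ and is at least $(1-q^{2n-1})^2$. The two cosines differ by $2\psi(x)\psi(y)$. Keeping only the increment of the first factor, we get
\[
 G_t(x,y)\ge2q\,\psi(x)\psi(y)\prod_{n\ge1}(1-q^n)^2.
\]
Finally, $-\sum_n\log(1-q^n)=\sum_kk^{-1}(q^{-k}-1)^{-1}\le1/(3t)$, and $q\ge\e^{-1/(3t)}$ for $t\le\frac14$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{BG} J. Fern\'andez Bonder and P. Groisman, Time-space white noise eliminates global solutions in reaction-diffusion equations, \emph{Physica D} {\bf 238} (2009).
\bibitem{DKZ} R. C. Dalang, D. Khoshnevisan, and T. Zhang, Global solutions to stochastic reaction-diffusion equations with super-linear drift and multiplicative noise, \emph{Ann. Probab.} {\bf 47} (2019); arXiv:1701.04660.
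\bibitem{DMP} C. Donati-Martin and E. Pardoux, White noise driven SPDEs with reflection, \emph{Probab. Theory Related Fields} {\bf 95} (1993), 1--24.
\bibitem{FN} M. Foondun and E. Nualart, The Osgood condition for stochastic partial differential equations, \emph{Bernoulli} {\bf 27} (2021); arXiv:1907.12096.
\bibitem{LRS} R. Laister, J. C. Robinson, and M. Sier\.z\k{e}ga, Non-existence of local solutions for semilinear heat equations of Osgood type, \emph{J. Differential Equations} {\bf 255} (2013); arXiv:1303.7183. See also arXiv:1307.6688.
\bibitem{M91} C. Mueller, Long time existence for the heat equation with a noise term, \emph{Probab. Theory Related Fields} {\bf 90} (1991).
\bibitem{M00} C. Mueller, The critical parameter for the heat equation with a noise term to blow up in finite time, \emph{Ann. Probab.} {\bf 28} (2000); arXiv:math/9902126.
\bibitem{S22} M. Salins, Global solutions to the stochastic reaction-diffusion equation with superlinear accretive reaction term and superlinear multiplicative noise term on a bounded spatial domain, \emph{Trans. Amer. Math. Soc.} {\bf 375} (2022); arXiv:2110.10130.
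\bibitem{S24} M. Salins, Global solutions to the stochastic heat equation with superlinear accretive reaction term and polynomially growing multiplicative noise, arXiv:2409.15527.
\bibitem{S25} M. Salins, Solutions to the stochastic heat equation with polynomially growing multiplicative noise do not explode in the critical regime, \emph{Ann. Probab.} {\bf 53} (2025); arXiv:2309.04330.
\bibitem{SZ} M. Salins and Y. Zhang, Positive probability of explosion for stochastic heat equation with superlinear accretive reaction term and polynomially growing multiplicative noise, arXiv:2605.11319.
\end{thebibliography}
\end{document}
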